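\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\B{{\mathbb B}}
\def\PP{{\mathcal P}}
\def\NN{{\mathcal N}}
\def\CC{{\mathcal C}}
\def\OO{{\mathcal O}}
\def\Pr{{\rm Prop}}
\def\Re{{\rm Re}\,}
\def\dist{{\rm dist}}
\def\supp{{\rm supp}\,}
\def\Hom{{\rm Hom}}
\def\ov{\overline}
\def\eps{\varepsilon}
\def\phi{\varphi}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\begin{document}

\title[Homotopy type of spaces of proper maps]{The homotopy type of spaces of proper holomorphic maps into higher-dimensional balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the proper holomorphic maps from a strongly pseudoconvex domain of dimension $n$ into the ball of $\C^N$, $N>n$, that are continuous up to the boundary form a space weakly homotopy equivalent to the space of all continuous maps between the boundaries. We also show that the space of all proper holomorphic maps between balls of dimensions $n<N$ is contractible in the compact-open topology. This determines the least target dimension in which two proper maps between balls are homotopic, a problem raised by D'Angelo and Lebl.
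\end{abstract}
\maketitle

\section{Introduction}

Let $\B_n$ be the unit ball in $\C^n$. Following \cite{DL}, we call two proper holomorphic maps $f,g\colon\B_n\to\B_N$ {\em homotopic} if there is a continuous map
$$H\colon \B_n\times[0,1]\to\B_N,\qquad H(\cdot,0)=f,\quad H(\cdot,1)=g,$$
such that every $H(\cdot,t)$ is holomorphic and proper. The homotopy classes are thus the path components of the space $\Pr(\B_n,\B_N)$ of all proper holomorphic maps, taken with the compact-open topology. A finer notion takes account of the boundary values. For a relatively compact domain $D$ in a complex manifold and a bounded domain $\Omega\subset\C^N$, we write $\PP(D,\Omega)$ for the space of continuous maps $f\colon\ov D\to\C^N$ that are holomorphic in $D$ and satisfy
$$f(D)\subset\Omega,\qquad f(\partial D)\subset\partial\Omega .$$
This space always carries the topology of uniform convergence on $\ov D$.

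Alexander~\cite{Al} proved that a proper holomorphic self-map of $\B_n$, $n\ge2$, is an automorphism. In positive codimension much of this rigidity survives for maps that are smooth up to the boundary. Such maps are rational by a theorem of Forstneri\v c~\cite{Fo2}. For $N\le 2n-2$ they are linear up to automorphisms by the work of Webster~\cite{W}, Faran~\cite{Fa2} and Huang~\cite{Hu}. For $(n,N)=(2,3)$ Faran~\cite{Fa1} found that there are, up to automorphisms, exactly four of them:
\begin{equation}\label{faran}
(z,w,0),\quad (z,zw,w^2),\quad (z^2,\sqrt2\,zw,w^2),\quad (z^3,\sqrt3\,zw,w^3).
\end{equation}
Maps that are merely continuous up to the boundary are far more numerous. After the constructions of L\o w~\cite{Lo} and Forstneri\v c~\cite{Fo1} in high codimension, Dor~\cite{Dor} and Hakim~\cite{Ha} obtained them in codimension one, the latter for all smoothly bounded strongly pseudoconvex domains in $\C^n$. See \cite{DF} for more general targets.

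The study of homotopies between proper maps was begun by D'Angelo and Lebl~\cite{DL}. They showed that proper maps of $\B_n$ into $\B_{N_1}$ and $\B_{N_2}$ become homotopic as maps into the ball of dimension $n+\max(N_1,N_2)$, and they raised the problem of computing the least dimension with this property. They joined the first three maps in (\ref{faran}) in target dimension $4$ and all four in target dimension $5$, and expected the last map to lie in a separate class in dimension $4$ (\cite{DL}, Proposition~2.4 and Example~3.1). For $n=1$, D'Angelo, Huo and Xiao~\cite{DHX} proved that all rational proper maps are homotopic in target dimension at least $2$. Continuous families of proper maps from open Riemann surfaces into Euclidean spaces were recently constructed in \cite{DK} and \cite{AF}.

Here we determine the whole weak homotopy type of these spaces in every positive codimension. In the uniform topology the only invariants are the topological ones of the boundary map:

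\begin{Th}\label{main}
Let $D$ be a relatively compact domain with smooth strongly pseudoconvex boundary in a Stein manifold of dimension $n\ge1$. Let $\Omega\subset\C^N$ be a bounded strongly convex domain with $C^2$ boundary. If $N>n$, the restriction map
$$\PP(D,\Omega)\to C(\partial D,\partial\Omega),\qquad f\mapsto f|_{\partial D},$$
is a weak homotopy equivalence.
\end{Th}

In the compact-open topology no invariants remain. Denote by $\OO(\B_n,\B_N)$ the space of all holomorphic maps $\B_n\to\B_N$ with this topology.

\begin{Th}\label{open}
Let $N>n\ge1$. There exists a continuous map
$$H\colon\OO(\B_n,\B_N)\times[0,1]\to\OO(\B_n,\B_N)$$
such that $H(f,0)=f$ and $H(f,t)\in\PP(\B_n,\B_N)$ for all $f$ and all $t>0$. In particular, $\Pr(\B_n,\B_N)$ is contractible.
\end{Th}

Since $\partial\Omega$ is a sphere of dimension $2N-1$ and $\dim\partial D=2n-1$, Theorem~\ref{main} shows that $\PP(D,\Omega)$ is $(2(N-n)-1)$-connected. For balls, evaluation at a point gives a fibration $C(S^{2n-1},S^{2N-1})\to S^{2N-1}$ with a section, and we obtain:

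\begin{Cor}\label{balls}
Let $N>n\ge1$. Any two proper holomorphic maps $\B_n\to\B_N$ are homotopic. If both are continuous up to the boundary, the homotopy can be chosen continuous on $\ov{\B_n}\times[0,1]$. Moreover,
$$\pi_j\big(\PP(\B_n,\B_N)\big)\cong\pi_j(S^{2N-1})\oplus\pi_{j+2n-1}(S^{2N-1}),\qquad j\ge1 .$$
\end{Cor}

This solves the problem of D'Angelo and Lebl mentioned above. Suppose that $n\ge 2$ and that the images of $f$ and $g$ span linear subspaces of dimensions $N_1$ and $N_2$. Then the least target dimension in which $f$ and $g$ are homotopic in the sense of \cite{DL}, Definition~2.3, is the obvious lower bound $\max(N_1,N_2)$. (If this number is $n$, both maps are automorphisms, and the automorphism group is connected.) In particular, the four maps (\ref{faran}) are homotopic already in target dimension $3$, even uniformly on the closed ball. The paper \cite{DL} also studies the more restrictive relation of homotopy through rational maps. We prove nothing about that relation, nor about the rational version of the question on (\ref{faran}).

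The condition $N>n$ is sharp in both theorems. For $N=n\ge2$ both spaces of proper maps coincide with the automorphism group of $\B_n$, which is homotopy equivalent to $U(n)$. It is connected and not contractible, whereas $C(S^{2n-1},S^{2n-1})$ has infinitely many components. Continuity cannot be replaced by $C^2$ smoothness in Theorem~\ref{main} either. For $n<N\le2n-2$ the maps of class $C^2$ in $\PP(\B_n,\B_N)$ are the compositions of linear isometries with automorphisms of $\B_N$ \cite{Hu}. They form a space homotopy equivalent to the Stiefel manifold of unitary $n$-frames in $\C^N$, which is $2(N-n)$-connected. By Corollary~\ref{balls}, however, $\pi_{2(N-n)}(\PP(\B_n,\B_N))\cong\Z$. Thus for $n\ge 3$ there are $2$-spheres of proper maps $\B_n\to\B_{n+1}$ that cannot be deformed, uniformly on the closed ball, into spheres of rational maps.

We prove Theorem~\ref{main} by comparing both spaces with the space of holomorphic maps into $\C^N$ that have no zeros on $\partial D$.

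The first step is Proposition~\ref{push}, which deforms a family of such maps until its boundary values lie in $\partial\Omega$. As in \cite{Lo}, \cite{Fo1}, \cite{Dor} and \cite{Ha}, we add sums of peak functions in complex tangential directions, and the iteration is of the kind used by Nash~\cite{Na}. In codimension one only $n$ such directions are available, and every choice has to be continuous in the parameters. We therefore separate the choice of the oscillating sums from the maps to be corrected. Proposition~\ref{sum} provides, once and for all, $n$ sums of arbitrarily narrow peak functions whose joint modulus is bounded below on the whole boundary. The correction is then given by an explicit formula. For the ball, homogeneous polynomials with such bounds come from the quantitative transversality of Donaldson~\cite{Do} and Auroux~\cite{Au}; see also \cite{RW}. We give a direct proof using the Lov\'asz local lemma~\cite{EL}.

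The second step is Proposition~\ref{removal}, which compares holomorphic and continuous maps without zeros on $\partial D$. It belongs to the same circle of results as the theorems of Segal~\cite{Se} and Vassiliev~\cite{Va} on complements of discriminants. We prove it by changing one component at a time, as in the removal of singularities of Gromov and Eliashberg~\cite{GE}. Theorem~\ref{open} is derived from the first step in \S\ref{noreg}.

\section{Spaces of maps and peak functions}\label{prelim}

From now on $D$ and $\Omega$ are as in Theorem~\ref{main}, $N>n$ and $M:=\partial D$. The letters $c$ and $C$ stand for positive constants that depend only on $D$ and $\Omega$ and may change from line to line. We denote by $A$ the algebra of continuous functions on $\ov D$ that are holomorphic in $D$, with the supremum norm $\|\cdot\|$. By the maximum principle we may regard $A$ as a closed subspace of $C(M)$. Set
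$$\PP:=\PP(D,\Omega),\qquad \CC:=C(M,\C^N\setminus\{0\}),\qquad \NN:=\CC\cap A^N ,$$
and translate $\Omega$ so that $0\in\Omega$. Then $\PP\subset\NN\subset\CC$. The value of a family $f$ at a parameter $p$ is written $f_p$.

We use the following standard criterion. An inclusion $Y\subset Y'$ is a weak homotopy equivalence if, for every closed ball $P\subset\R^d$, $d\ge0$, every continuous map $(P,\partial P)\to(Y',Y)$ is homotopic, through such maps, to a map of $P$ into $Y$.

Let $\mu$ be the Minkowski functional of $\Omega$ and $\rho:=\mu^2$, so that $\Omega=\{\rho<1\}$. For $w\ne0$ put
$$E_w:=\{v\in\C^N:\partial\rho_w(v)=0\}.$$
These hyperplanes form a continuous complex vector bundle $E$ of rank $N-1\ge n$ over $\C^N\setminus\{0\}$.

\begin{Lemma}\label{convex}
There exist $0<\alpha\le\beta$ such that
$$\alpha|v|^2\le\rho(w+v)-\rho(w)\le\beta|v|^2,\qquad w\ne0,\quad v\in E_w .$$
\end{Lemma}

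\begin{proof}
The function $\rho$ is of class $C^1$ on $\C^N$ and of class $C^2$ away from $0$. Its real Hessian is homogeneous of degree $0$, and it is positive definite because $\Omega$ is strongly convex. Hence its eigenvalues lie between two positive constants $2\alpha$ and $2\beta$. Since $d\rho_w(v)=0$, the statement follows from Taylor's formula.
\end{proof}

For $f\in A^N$ the function $\rho\circ f$ is plurisubharmonic in $D$. By the maximum principle,
\begin{equation}\label{proper}
f\in\PP\iff \rho\circ f=1\text{ on }M\text{ and }\rho(f(z_0))<1\text{ for some }z_0\in D.
\end{equation}

We need two classical facts about $D$, both elementary for the ball. First, every function in $A$ is a uniform limit of functions holomorphic near $\ov D$. This is the approximation theorem of Henkin, Kerzman and Lieb; see \cite{Ke} and \cite{FFW}. Second, by the theorem of Forn\ae ss~\cite{Fn}, a neighborhood of $\ov D$ can be embedded holomorphically into some $\C^m$ in such a way that
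$$D\subset\tilde D,\qquad M\subset\partial\tilde D,$$
where $\tilde D\subset\C^m$ is a bounded strongly convex domain with smooth boundary. We fix such an embedding (the identity if $D=\B_n$) and measure all distances in $\C^m$.

Let $\nu$ be the outer unit normal of $\partial\tilde D$, which is a Lipschitz map. For an integer $k\ge1$ and $\zeta\in M$ define
$$r:=k^{-1/2},\qquad e_\zeta(z):=\exp\big(-k\langle\zeta-z,\nu(\zeta)\rangle\big),$$
where the Hermitian product is linear in its first argument. The dependence on $k$ is suppressed in the notation. The functions $e_\zeta$ are entire. By the strong convexity and the smoothness of $\partial\tilde D$,
\begin{equation}\label{gauss}
|e_\zeta(z)|\le e^{-c|z-\zeta|^2/r^2}\quad(z\in\ov D),\qquad
|e_\zeta(z)|\ge e^{-C|z-\zeta|^2/r^2}\quad(z\in M).
\end{equation}
Choose a maximal subset $Z_k\subset M$ whose points have mutual distances at least $r$. Then the sets
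$$M_\xi:=\{z\in M:|z-\xi|\le r\},\qquad\xi\in Z_k,$$
cover $M$.

\begin{Lemma}\label{count}
The following holds for all $k$.
\begin{enumerate}
\item A ball of radius $Rr$, $R\ge1$, contains at most $CR^{2m}$ points of $Z_k$.
\item For $0<\eps\le1$, each $M_\xi$ contains an $\eps r$-dense subset with at most $C\eps^{1-2n}$ points.
\item For $z\in\ov D$ and $R\ge0$, the sum of $|e_\zeta(z)|$ over all $\zeta\in Z_k$ with $|\zeta-z|\ge Rr$ is at most $Ce^{-cR^2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first statement follows by comparing volumes in $\C^m$. For the second, take a maximal $\eps r$-separated subset and compare volumes in the compact manifold $M$, where a ball of radius $s\le2$ has volume comparable to $s^{2n-1}$. The third follows from the first and (\ref{gauss}) by summing over shells of width $r$ around $z$.
\end{proof}

\section{Sums of peak functions}

We recall the Lov\'asz local lemma (\cite{EL}; see \cite{AS}, Corollary~5.1.2). Suppose that finitely many events have probability at most $q$ each, and that each of them is independent of the collection of all the others with at most $\ell$ exceptions. If $eq(\ell+1)\le1$, then with positive probability none of the events occurs.

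\begin{Prop}\label{sum}
There exists $\eta>0$ such that, for every $k$, one can choose vectors $a_\zeta\in\C^n$, $\zeta\in Z_k$, with $|a_\zeta|\le1$ and
$$\sum_{\zeta\in Z_k}|a_\zeta|\,|e_\zeta|\le1\ \text{ on }\ov D,\qquad
\Big|\sum_{\zeta\in Z_k}a_\zeta e_\zeta\Big|\ge\eta\ \text{ on }M .$$
\end{Prop}

\begin{proof}
By Lemma~\ref{count}(3) with $R=0$, the first inequality can be achieved by dividing all $a_\zeta$ by a constant. It is therefore enough to obtain the second with $|a_\zeta|\le1$. Let the $a_\zeta$ be independent random vectors, uniformly distributed in the unit ball of $\C^n$.

Fix $\xi\in Z_k$ and write $t_\zeta:=|\zeta-\xi|/r$. By (\ref{gauss}),
\begin{equation}\label{quot}
|e_\xi|\ge c,\qquad |e_\zeta/e_\xi|\le Ce^{-ct_\zeta^2}\qquad\text{on }M_\xi .
\end{equation}
The quotient $e_\zeta/e_\xi$ is the exponential of an affine function with linear part $k\langle z,\nu(\zeta)-\nu(\xi)\rangle$, and
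$$k\,|\nu(\zeta)-\nu(\xi)|\le Ct_\zeta/r .$$
Since $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$ for $x,y\in\C$, this quotient is Lipschitz on $M_\xi$ with constant $Ct_\zeta e^{-ct_\zeta^2}/r$. For $R\ge1$ consider the truncated sum
$$s_\xi:=\sum_{t_\zeta\le R}a_\zeta\,e_\zeta/e_\xi .$$
By Lemma~\ref{count}(1), $s_\xi$ is Lipschitz on $M_\xi$ with constant $L/r$, where $L$ does not depend on $k$, $\xi$, $R$ or the $a_\zeta$.

Let $0<\eps<1/2$. By (\ref{quot}) and Lemma~\ref{count}(1), we can take $R=C\sqrt{\log(1/\eps)}$ so that
\begin{equation}\label{tail}
\sum_{t_\zeta>R}|e_\zeta/e_\xi|\le\eps\qquad\text{on }M_\xi .
\end{equation}
Denote by $B_\xi$ the event that $|s_\xi|\le2\eps$ somewhere on $M_\xi$. If it occurs, then $|s_\xi(z)|\le(2+L)\eps$ at one of the points $z$ of the subset given by Lemma~\ref{count}(2). For a fixed $z$, the vector $s_\xi(z)$ is the sum of $a_\xi$ and a vector independent of $a_\xi$. Hence the last inequality has probability at most $((2+L)\eps)^{2n}$, and $B_\xi$ has probability at most
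$$C\eps^{1-2n}\big((2+L)\eps\big)^{2n}\le C\eps .$$

The event $B_\xi$ depends only on the $a_\zeta$ with $|\zeta-\xi|\le Rr$. It is therefore independent of the collection of all $B_{\xi'}$ with $|\xi'-\xi|>2Rr$. This leaves at most $CR^{2m}\le C(\log(1/\eps))^m$ exceptions. Since $\eps(\log(1/\eps))^m\to0$ as $\eps\to0$, the local lemma applies for some $\eps$ independent of $k$. We choose the $a_\zeta$ so that no $B_\xi$ occurs. Then (\ref{quot}) and (\ref{tail}) give
$$\Big|\sum_{\zeta\in Z_k}a_\zeta e_\zeta\Big|\ge|e_\xi|\,(|s_\xi|-\eps)\ge c\eps\qquad\text{on }M_\xi$$
for every $\xi\in Z_k$.
\end{proof}

For each $k$ we fix such vectors and set $u_k:=\sum_{\zeta\in Z_k}a_\zeta e_\zeta$. Thus
\begin{equation}\label{uk}
\eta\le|u_k|\le1\qquad\text{on }M .
\end{equation}
The next lemma shows that the product of $u_k$ with a continuous matrix function is almost holomorphic for large $k$.

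\begin{Lemma}\label{modul}
Let $Q$ be a compact metric space and $T\colon Q\times M\to\Hom(\C^n,\C^N)$ a continuous map. Then
\begin{equation}\label{gk}
g^k_p(z):=\sum_{\zeta\in Z_k}T(p,\zeta)\,a_\zeta\,e_\zeta(z)
\end{equation}
defines a continuous family $Q\to A^N$ with $\|g^k_p\|\le\max_{\zeta\in M}\|T(p,\zeta)\|$. As $k\to\infty$,
\begin{enumerate}
\item $g^k_p(z)-T(p,z)u_k(z)\to0$ uniformly on $Q\times M$;
\item $g^k_p(z)\to0$ uniformly on $Q\times K$ for every compact set $K\subset D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The sum is finite, and the norm estimate follows from the first inequality in Proposition~\ref{sum}. The difference in (1) equals $\sum(T(p,\zeta)-T(p,z))a_\zeta e_\zeta(z)$. The terms with $|\zeta-z|<Rr$ contribute at most the modulus of continuity of $T$ at $Rr$. The others contribute at most $Ce^{-cR^2}\max\|T\|$ by Lemma~\ref{count}(3). It remains to take $R=r^{-1/2}$. Statement (2) follows from Lemma~\ref{count}(3) with $R=\dist(K,M)/r$.
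\end{proof}

\section{Deformation of boundary values}

In this section $P$ is a contractible, locally compact, separable metric space.

\begin{Def}\label{subord}
We call a continuous family $f\colon P\to\NN$ {\em subordinate} to $\Omega$ if $\rho\circ f_p\le1$ for all $p\in P$. The {\em defect} of $f_p$ is then
$$\Delta(f_p):=\max_M\,(1-\rho\circ f_p)\in[0,1).$$
\end{Def}

\begin{Lemma}\label{step}
There exists $\theta\in(0,1)$, depending only on $D$ and $\Omega$, with the following property. Let $f\colon P\to\NN$ be subordinate to $\Omega$, let $\chi\colon P\to[0,1]$ be continuous with compact support, let $K\subset D$ be compact and let $\eps>0$. Then there is a family $f'\colon P\to\NN$, subordinate to $\Omega$, such that for all $p\in P$:
\begin{enumerate}
\item $f'_p=f_p$ if $\chi(p)\Delta(f_p)=0$;
\item $\Delta(f'_p)\le(1-\theta\chi(p)^2)\Delta(f_p)+\eps$;
\item $\|f'_p-f_p\|\le C\sqrt{\Delta(f_p)}+\eps$, and $|f'_p-f_p|\le\eps$ on $K$;
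\item the segment joining $f_p$ and $f'_p$ lies in $\NN$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $(p,z)\mapsto f_p(z)$ from $P\times M$ to $\C^N\setminus\{0\}$ is null-homotopic, because $P$ is contractible and $\dim M<2N-1$. Hence the pull-back of $E$ to $P\times M$ is trivial. Its rank is at least $n$, so there are linear isometries
$$I(p,z)\colon\C^n\to E_{f_p(z)}$$
depending continuously on $(p,z)\in P\times M$. Set
$$T(p,z):=\chi(p)\,\Big(\frac{1-\rho(f_p(z))}{\beta}\Big)^{1/2}I(p,z)$$
and define $g_p:=g_p^k$ by (\ref{gk}) for all $p\in P$. This family is continuous, and $g_p=0$ if $\chi(p)\Delta(f_p)=0$. We apply Lemma~\ref{modul} with $Q:=\supp\chi$. In what follows, $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly in $p\in Q$ and in the other variables.

For $z\in M$ write $w:=f_p(z)$ and $v:=T(p,z)u_k(z)\in E_w$. Then $g_p(z)=v+o(1)$. Lemma~\ref{convex} and (\ref{uk}) yield, with $\theta:=\alpha\eta^2/(2\beta)$,
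\begin{equation}\label{gain}
\rho(w)+\theta s^2\chi(p)^2\,(1-\rho(w))\le\rho(w+sv)\le1,\qquad 0\le s\le1 .
\end{equation}
Therefore the continuous function
$$\lambda(p):=\max\Big(1,\ \max_M\mu\circ(f_p+g_p)\Big)$$
equals $1+o(1)$ on $Q$, and it equals $1$ wherever $g_p=0$. Define
$$f'_p:=(f_p+g_p)/\lambda(p).$$
Then $\rho\circ f'_p\le1$ and (1) holds. In particular, (2)--(4) are trivial for $p\notin Q$.

For $p\in Q$ we have $f'_p=f_p+g_p+o(1)$ on $\ov D$. For large $k$, property (2) follows from (\ref{gain}) with $s=1$, and (3) follows from Lemma~\ref{modul}. Finally, at a point $z\in M$ the segment in (4) consists of the vectors $w+sv+o(1)$. By (\ref{gain}) we have $\rho(w+sv)\ge\rho(w)$, and $\rho(w)$ has a positive minimum on $Q\times M$. Hence (4) also holds for large $k$.
\end{proof}

\begin{Prop}\label{push}
Let $f\colon P\to\NN$ be subordinate to $\Omega$ and let $\tau\colon P\to(0,1]$ be continuous. Then $f$ is homotopic in $\NN$ to a family $\hat f\colon P\to\NN$ such that:
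\begin{enumerate}
\item $\rho\circ\hat f_p=1$ on $M$ for all $p\in P$;
\item the homotopy is constant at every $p$ for which $\rho\circ f_p=1$ on $M$;
\item $|\hat f_p(z)-f_p(z)|\le\tau(p)$ for all $z\in D$ with $\dist(z,M)\ge\tau(p)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose nonempty compact sets $P_1\subset P_2\subset\cdots$ whose interiors cover $P$, and continuous functions $\chi_j\colon P\to[0,1]$ with compact support such that $\chi_j=1$ on $P_j$. Let $\tau_j$ be the minimum of $\tau$ on $\supp\chi_j$. Starting with $f^0:=f$, we obtain $f^j$ from $f^{j-1}$ by Lemma~\ref{step} with
$$\chi:=\chi_j,\qquad K:=\{z\in D:\dist(z,M)\ge\tau_j\},\qquad\eps:=4^{-j}\tau_j .$$

For $p\in P_i$ and $j\ge i$ we have
$$\Delta(f^j_p)\le(1-\theta)\Delta(f^{j-1}_p)+4^{-j}.$$
Hence the defects tend to $0$ geometrically, uniformly on $P_i$. By Lemma~\ref{step}(3), the series $\sum_j\|f^j_p-f^{j-1}_p\|$ converges uniformly on $P_i$. The limit $\hat f$ of the $f^j$ is thus a continuous family satisfying (1).

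We define the homotopy to be $f^j$ at the time $1-2^{-j}$, linear between these times, and $\hat f$ at the time $1$. It is continuous by the locally uniform convergence. It lies in $\NN$ by Lemma~\ref{step}(4) and satisfies (2) by Lemma~\ref{step}(1).

Finally, let $\dist(z,M)\ge\tau(p)$. If $p\notin\supp\chi_j$, the $j$-th step does not change the map with parameter $p$. Otherwise $\tau_j\le\tau(p)$, and this step changes its value at $z$ by at most $4^{-j}\tau(p)$. Summing over $j$ gives (3).
\end{proof}

\begin{Cor}\label{first}
The inclusion $\PP\subset\NN$ is a weak homotopy equivalence.
\end{Cor}

\begin{proof}
Let $P\subset\R^d$ be a closed ball and let $f\colon(P,\partial P)\to(\NN,\PP)$ be continuous. Choose a continuous function $\sigma\colon P\to[0,1/2]$ that vanishes exactly on $\partial P$, and multiply $f_p$ by the positive number
$$(1-\sigma(p))\big/\max_M\mu\circ f_p .$$
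This number is $1$ on $\partial P$, so the new family is homotopic to the old one relative to $\partial P$. We denote it again by $f$. It is subordinate to $\Omega$, and $\rho(f_p(z_0))<1$ for a fixed $z_0\in D$ and all $p\in P$. Now apply Proposition~\ref{push} with a constant $\tau$. Since $P$ is compact, we have $\rho(\hat f_p(z_0))<1$ for all $p$ if $\tau$ is small enough. By (\ref{proper}), $\hat f$ takes values in $\PP$, and the homotopy is constant on $\partial P$.
\end{proof}

\section{Removal of zeros}

In this section $P$ is the closed unit ball in $\R^d$, $d\ge0$. Families $P\to C(M)$ are identified with continuous functions on $P\times M$. Polynomials on $\C^m$ are regarded as elements of $A$.

\begin{Lemma}\label{finite}
Let $l\ge n$ and let $h\colon P\times M\to\C^l$ be smooth. Then there is a polynomial map $b\colon\C^m\to\C^l$, arbitrarily small on $M$, such that $h(p,\cdot)+b$ has at most $d$ zeros on $M$ for every $p\in P$.
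\end{Lemma}

\begin{proof}
Let $W$ be the space of polynomial maps $\C^m\to\C^l$ of degree at most $d$. Consider the set $\Sigma$ of all tuples $(p,z_0,\ldots,z_d,b)\in P\times M^{d+1}\times W$ with distinct points $z_i$ such that
$$h(p,z_i)+b(z_i)=0,\qquad i=0,\ldots,d .$$
Evaluation at $d+1$ distinct points maps $W$ onto $(\C^l)^{d+1}$. Hence $\Sigma$ is a smooth manifold, possibly with boundary, of real dimension
$$\dim_\R W+d+(d+1)(2n-1-2l)\le\dim_\R W-1 .$$
Its projection to $W$ therefore has measure zero, and we take $b$ close to $0$ outside this projection.
\end{proof}

\begin{Lemma}\label{interp}
Let $S\subset P\times M$ be a compact set whose fibers over $P$ are finite. Let $\phi\colon P\to C(M)$ be continuous, with $\phi_p\in A$ for all $p$ in a neighborhood of $\partial P$. Then for every $\eps>0$ there is a continuous family $\psi\colon P\to A$ such that $|\psi-\phi|<\eps$ on $S$ and $\psi_p=\phi_p$ for $p$ near $\partial P$.
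\end{Lemma}

\begin{proof}
For each $q\in P$ choose a polynomial $\psi^q$ that agrees with $\phi_q$ on the fiber of $S$ over $q$. Since $S$ is compact, $q$ has a neighborhood $U_q$ such that $|\psi^q(z)-\phi_p(z)|<\eps$ for all $(p,z)\in S$ with $p\in U_q$. A partition of unity on $P$ combines finitely many of the $\psi^q$ into a continuous family $\tilde\psi\colon P\to A$ with $|\tilde\psi-\phi|<\eps$ on $S$. Let $\kappa\colon P\to[0,1]$ be continuous, equal to $1$ near $\partial P$, and supported in the given neighborhood of $\partial P$. Then $\psi:=\kappa\phi+(1-\kappa)\tilde\psi$ has the required properties.
\end{proof}

\begin{Prop}\label{removal}
The inclusion $\NN\subset\CC$ is a weak homotopy equivalence.
\end{Prop}

\begin{proof}
Call a continuous family $\phi\colon P\to\CC$ {\em $i$-admissible} if $\phi_p\in\NN$ for $p$ near $\partial P$ and the first $i$ components of $\phi_p$ lie in $A$ for all $p\in P$. Any map $(P,\partial P)\to(\CC,\NN)$ becomes $0$-admissible after composition with $p\mapsto p/\max(|p|,1/2)$, which is homotopic to the identity relative to $\partial P$. An $N$-admissible family takes values in $\NN$. So it suffices to deform an $(i-1)$-admissible family $\phi$ into an $i$-admissible one through maps $(P,\partial P)\to(\CC,\NN)$.

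We first make $\phi$ smooth. Take a finite smooth partition of unity $(\kappa_j)$ on $P$ with small supports, and points $p_j\in\supp\kappa_j$. Approximate each component of $\phi_{p_j}$ uniformly by a smooth function on $M$. If the component lies in $A$, we choose the approximating function holomorphic near $\ov D$. Denote the resulting maps by $\phi^j$. If the supports and the errors are small enough, the smooth family $\sum_j\kappa_j(p)\phi^j$ is $(i-1)$-admissible and as close to $\phi$ as we wish.

Next we apply Lemma~\ref{finite} to the $N-1\ge n$ components of this family other than the $i$-th, and add the small polynomial map $b$ to them. The result is again $(i-1)$-admissible. It is joined to the original family by a linear homotopy of maps $(P,\partial P)\to(\CC,\NN)$, and we denote it again by $\phi$.

Now the common zero set $S\subset P\times M$ of the components other than the $i$-th has finite fibers over $P$. On $S$ the modulus of the $i$-th component is at least some $\eps>0$. Lemma~\ref{interp} gives a family $\psi\colon P\to A$ that differs from this component by less than $\eps$ on $S$ and coincides with it near $\partial P$. Deform the $i$-th component linearly into $\psi$ and keep the others fixed. No zero of the whole map appears, either on $S$ or off $S$, and the final family is $i$-admissible.
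\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
By Corollary~\ref{first} and Proposition~\ref{removal}, the inclusion $\PP\subset\CC$ is a weak homotopy equivalence. It factors as
$$\PP\to C(M,\partial\Omega)\to\CC .$$
The second map is a homotopy equivalence, since $\C^N\setminus\{0\}$ retracts radially onto $\partial\Omega$ by a deformation. Hence the first map is a weak homotopy equivalence.
\end{proof}

\section{Maps without boundary regularity}\label{noreg}

We now take $D=\B_n$ and $\Omega=\B_N$, so that $\rho(w)=|w|^2$. A family of holomorphic maps into $\B_N$ may have zeros on $M$ that no small perturbation removes. Thus Proposition~\ref{push} does not apply to it directly. We first move the boundary values close to the sphere by a device familiar from Schur's approximation of bounded functions by Blaschke products.

Apply Proposition~\ref{push} with $P=[1,\infty)$ and $\tau(s)=1/(2s)$ to the family of constant maps $(1/(2s),0,\ldots,0)$. We obtain a continuous path $s\mapsto v_s\in A^N$ such that
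\begin{equation}\label{vs}
|v_s|=1\ \text{ on }M,\qquad |v_s(z)|\le1/s\ \text{ for }|z|\le1-1/(2s).
\end{equation}
For $w\in\B_N$ and $v\in\ov{\B_N}$ set
$$\Gamma(w,v):=\frac{1}{1-\langle v,w\rangle}\Big(w-\gamma v-\frac{\langle v,w\rangle}{1+\gamma}\,w\Big),\qquad\gamma:=\sqrt{1-|w|^2}.$$
Then $\Gamma(w,\cdot)$ is the standard automorphism of $\B_N$ that interchanges $0$ and $w$ (\cite{Ru}, \S2.2). The map $\Gamma$ is smooth on $\B_N\times\ov{\B_N}$ and holomorphic in $v$. It satisfies $\Gamma(w,0)=w$, and $|\Gamma(w,v)|=1$ for $|v|=1$.

The next lemma is an instance of the compactness of Hankel operators on the ball algebra; compare \cite{CG}. We deduce it from the following theorem of Kerzman~\cite{Ke}. For every $\bar\partial$-closed $(0,1)$-form $\omega$ that is smooth on $\ov{\B_n}$, the equation $\bar\partial y=\omega$ has a solution whose H\"older norm of exponent $1/4$ on $\ov{\B_n}$ is at most $C\sup|\omega|$.

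\begin{Lemma}\label{tight}
Let $F\in A^N$ and $\|F\|<1$. Then the distance from $\Gamma(F,v_s)$ to $A^N$, in the supremum norm on $\ov{\B_n}$, tends to $0$ as $s\to\infty$. The convergence is locally uniform in $F$.
\end{Lemma}

\begin{proof}
The map $\Gamma$ is Lipschitz on compact subsets of $\B_N\times\ov{\B_N}$. Hence the distance is a locally Lipschitz function of $F$, uniformly in $s$. So it is enough to treat a single $F$, and by a dilation we may assume that $F$ is holomorphic near $\ov{\B_n}$. For the same reason we may replace $v_s$ by a dilate at distance at most $1/s$ from it. The new $v_s$ is holomorphic near $\ov{\B_n}$, is bounded by $1$ on $\ov{\B_n}$, and still tends to $0$ on compact subsets of $\B_n$.

The forms
$$\omega_s:=\bar\partial\big(\Gamma(F,v_s)\big)=\sum_{i=1}^N\frac{\partial\Gamma}{\partial\bar w_i}(F,v_s)\,d\bar F_i$$
are uniformly bounded. They tend to $0$ on compact subsets of $\B_n$, because $\Gamma(w,0)=w$ is holomorphic. Let $y_s$ be the solutions of $\bar\partial y_s=\omega_s$ given by Kerzman's theorem. By the Arzel\`a--Ascoli theorem, every sequence $s\to\infty$ has a subsequence along which $y_s$ converges uniformly on $\ov{\B_n}$. The limit $y$ satisfies $\bar\partial y=0$, so $y\in A^N$. Then $\Gamma(F,v_s)-y_s+y$ belongs to $A^N$, and its distance from $\Gamma(F,v_s)$ tends to $0$ along the subsequence.
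\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{open}}]
The space $\OO:=\OO(\B_n,\B_N)$ is convex, metrizable and separable. It is locally compact, since the sets $\{f:|f(0)|\le a\}$, $a<1$, are compact by Montel's theorem and the maximum principle. Thus Proposition~\ref{push} applies to $P:=\OO\times(0,1]$. For $p=(f,t)\in P$ define
$$F_p(z):=f((1-t)z),\qquad \eps(p):=\frac{t\,(1-|f(0)|)}{8},\qquad K_p:=\{z:|z|\le1-t\}.$$
The family $F\colon P\to A^N$ is continuous, and $\|F_p\|<1$.

By Lemma~\ref{tight} and (\ref{vs}), every point of $P$ has a neighborhood on which
\begin{equation}\label{two}
\dist\big(\Gamma(F_p,v_s),A^N\big)<\eps(p),\qquad |\Gamma(F_p,v_s)-F_p|\le\eps(p)\ \text{ on }K_p
\end{equation}
for all $s$ beyond some threshold. Averaging these thresholds with a locally finite partition of unity gives a continuous function $s(p)$ such that (\ref{two}) holds for $s=s(p)$ and all $p\in P$. Put
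$$\Psi_p:=\Gamma(F_p,v_{s(p)}).$$
This is a continuous family of continuous maps on $\ov{\B_n}$, and $|\Psi_p|=1$ on $M$.

An element of $A^N$ at distance less than $\eps(p)$ from $\Psi_p$ has the same property for all nearby parameters. Another partition of unity therefore yields a continuous family $G\colon P\to A^N$ with $\|G_p-\Psi_p\|<\eps(p)$. On $M$ we have $1-\eps(p)<|G_p|<1+\eps(p)$. Hence the family $G_p/(1+\eps(p))$ takes values in $\NN$ and is subordinate to $\B_N$. It differs from $F_p$ by at most $3\eps(p)$ on $K_p$.

Apply Proposition~\ref{push} to this family with $\tau:=\eps$. Since $\eps(p)\le t$, we obtain a continuous family $H\colon P\to A^N$ such that
\begin{equation}\label{last}
|H_p|=1\ \text{ on }M,\qquad |H_p-F_p|\le4\eps(p)\ \text{ on }K_p .
\end{equation}
In particular, $|H_p(0)|\le|f(0)|+4\eps(p)<1$, and so $H_p\in\PP$ by (\ref{proper}). Set $H(f,t):=H_{(f,t)}$ for $t>0$ and $H(f,0):=f$. If $(f_j,t_j)\to(f,0)$ with $t_j>0$, then $F_{(f_j,t_j)}\to f$ uniformly on compact subsets of $\B_n$. By (\ref{last}) the same is true of $H(f_j,t_j)$. Thus $H$ is continuous on $\OO\times[0,1]$.

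The restriction of $H$ to $\Pr(\B_n,\B_N)\times[0,1]$ is a homotopy within $\Pr(\B_n,\B_N)$. It joins the identity to a map that factors through the convex set $\OO$. Hence $\Pr(\B_n,\B_N)$ is contractible.
\end{proof}

\end{document}
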